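\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\F}{\mathbf F}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\begin{document}
\title{The Schinzel--Zassenhaus Problem\\ for the Carlitz Module over $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analogue of the Schinzel--Zassenhaus conjecture for the
Carlitz module over a prime field of constants. A non-torsion algebraic
integer of degree $D$ over $\F_p(\theta)$ has a conjugate whose local
canonical height at infinity exceeds $1/(4p(p-1)D)$. The order in $D$ is
optimal. The proof rests on a rigidity property of logarithmic derivatives
of polynomials whose roots lie near the Julia set.
\end{abstract}

\section{INTRODUCTION}

Over the field $\F_q(\theta)$, of characteristic $p$, the part of the
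multiplicative group is taken by the Carlitz module \cite{Car,Goss}. This is
the additive group on which $\theta$ acts through the polynomial
$$
C(x)=x^q+\theta x.
$$
Write $C_i$ for the $i$-th iterate of $C$, with $C_0(x)=x$. The torsion
points, which are the points with a finite $C$-orbit, correspond to the roots
of unity. The function $\log^+|z|$ corresponds to the local canonical height
$$
g(z)=\lim_{i\to\infty}q^{-i}\log_q^+|C_i(z)|,
$$
where $|\cdot|$ extends the absolute value with $|\theta|=q$. If $\alpha$ is
integral over $\F_q[\theta]$, we denote by $\gamma(\alpha)$ the largest value
of $g$ at a conjugate of $\alpha$. It vanishes exactly when $\alpha$ is a
torsion point.

Schinzel and Zassenhaus \cite{SZ} conjectured that a non-zero algebraic
integer of degree $D$ over $\mathbf Q$, other than a root of unity, has a
conjugate of modulus at least $1+c/D$. This was proved by Dimitrov \cite{Dim}.
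Habegger and Schmidt \cite{HS1,HS2} posed the same question for the local
canonical height of a polynomial over a number field, and answered it for
classes of postcritically finite polynomials. Hao \cite{Hao} treated certain
postcritically bounded ones.

For the Carlitz module the question is whether $\gamma(\alpha)\ge c/D$ for
all non-torsion integers $\alpha$ of degree $D$. The canonical height
$\hat h(\alpha)$ of an integer is the mean value of $g$ over its conjugates.
Hence a positive answer is predicted by the Lehmer-type conjecture
$\hat h(\alpha)\ge c/D$, made by Denis \cite{Den} in 1992. Denis proved, for
separable $\alpha$, the estimate
\begin{equation}\label{denis}
\hat h(\alpha)\ge\frac cD\left(\frac{\log\log qD}{\log qD}\right)^3,
\end{equation}
parallel to that of Dobrowolski \cite{Dob}. Inseparable points and other
Drinfeld modules were considered by Demangos \cite{Dem} and by Bosser and
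Galateau \cite{BG}. To our knowledge, no general bound for $\gamma(\alpha)$ of
a better order than (\ref{denis}) has been available.

In this paper we settle the question for $q=p$. We show that
$$
\gamma(\alpha)>\frac1{4p(p-1)D}
$$
for every non-torsion integer $\alpha$, separable or not. Here $D$ may even be
taken to be the degree over $\overline{\F}_p(\theta)$. The estimate follows
from a bound for the number of iterations after which some conjugate of
$\alpha$ leaves the disc $|z|\le|\theta|^{1/(p-1)}$, and that bound cannot be
lowered by a single iteration. As a consequence, the dynamical
Schinzel--Zassenhaus estimate holds for every polynomial $ax^p+bx+c$ over a
global field of characteristic $p$. For $p=2$ these are all the quadratic
polynomials. Our argument does not cover non-prime $q$, and it does not prove
the conjecture of Denis on $\hat h$.

The outline of the proof is Dimitrov's. A Frobenius congruence at one prime
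produces a rational function close to 1, this function is shown to be a
$p$-th power, and a descent on the degree finishes the argument. The middle
step, however, is quite different. In \cite{Dim,HS1,HS2,Hao} one continues a
root of the function analytically outside a connected set of small capacity.
In our case the Julia set is a Cantor set in an ultrametric field, and no such
set is at hand. We use instead the derivation $d/d\theta$. The logarithmic
derivatives of the function in $x$ and in $\theta$ form a closed differential
form. We expand it in products of the iterates $C_i$, following the digit
principle (see \cite{Con}). Then we encode $C_i$ by $t^i$, as in Anderson's
theory \cite{And}, with a separate variable for each factor, as in
\cite{APT}. The leading term of the form becomes a rational differential on
the line whose residues vanish, and a Vandermonde determinant shows that it is
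zero.

\section{RIGIDITY OF LOGARITHMIC DERIVATIVES}

From now on $q=p$. Let $k=\overline{\F}_p$, let $\lambda^{p-1}=-\theta$, and put
$$
K=k(\lambda),\qquad K_\infty=k((1/\lambda)).
$$
All algebraic elements are taken in an algebraic closure $\Omega$ of
$K_\infty$. We have $|\theta\lambda|=|\lambda|^p$, and the kernel of $C$ is
$\F_p\lambda$.

The derivation $z'=dz/d\theta$ is continuous on $K_\infty$ and extends
uniquely to the separable closure of $K_\infty$. Since
$\lambda'=-\lambda/\theta=\lambda^{2-p}$, we have
\begin{equation}\label{der}
|z'|\le|z|/|\theta|\quad(z\in K_\infty),\qquad
z'\in\lambda^{2-p}k[\lambda]\quad(z\in k[\lambda]).
\end{equation}
Applied to the coefficients of a polynomial or a series, this derivation is
denoted by $\partial_\theta$. The polynomial $C_i$ is additive and monic, of
degree $p^i$. From $C_{i+1}=C_i^p+\theta C_i$ we get
\begin{equation}\label{Ci}
\partial_xC_i=\theta^i,\qquad
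\partial_\theta C_i=\sum_{l<i}\theta^{i-1-l}C_l .
\end{equation}

Consider the open additive subgroups
$$
J_n=\{z\in\Omega:\ |C_n(z)|\le|\lambda|\},\qquad n\ge0.
$$
If $|z|>|\lambda|$, then $|C(z)|=|z|^p$. If $|z|\le|\lambda|$, then
$|C_i(z)|\le|\lambda|^{p^i}$ for all $i$. It follows that
$J_{n+1}\subset J_n$, that torsion points belong to every $J_n$, and that
\begin{equation}\label{Jn}
J_n=\left\{z\in\Omega:\ g(z)\le\frac1{(p-1)p^n}\right\}.
\end{equation}
An integer $n\ge1$ is fixed until the end of this section, and $\Gamma$ is the
set of roots of $C_n$.

\subsection{{\it Digit Expansions}}

For $a=(a_0,\ldots,a_{n-1})$ with $0\le a_i\le p-1$ put
$$
C^a=C_0^{a_0}\cdots C_{n-1}^{a_{n-1}},\qquad \ell(a)=a_0+\cdots+a_{n-1}.
$$
These polynomials are monic, have coefficients in $\F_p[\theta]$, and have
degrees $0,1,\ldots,p^n-1$. So every polynomial $f$ of degree less than $p^n$
has a unique expansion $f=\sum f_aC^a$. The $f_a$ are
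$\F_p[\theta]$-linear combinations of the coefficients of $f$.

\begin{lem}\label{digits}
The set $\Gamma$ is contained in $K_\infty$. If $f=\sum f_aC^a$ with
$f_a\in K_\infty$, then
$$
\max_{c\in\Gamma}|f(c)|=\max_a|f_a|\,|\lambda|^{\ell(a)}.
$$
\end{lem}

{\it Proof}. We have $C(\lambda y)=\lambda\theta(y-y^p)$. Let $w\in K_\infty$,
$|w|\le1$. By Hensel's lemma, the equation $y-y^p=w/\theta$ has $p$ solutions
in the valuation ring of $K_\infty$, and their residues run through $\F_p$.
By induction on $n$ we see that $\Gamma\subset K_\infty$, and that the
residues of
$$
C_0(c)/\lambda,\ \ldots,\ C_{n-1}(c)/\lambda
$$
run through $\F_p^n$ as $c$ runs through $\Gamma$. The monomials with all
exponents below $p$ are linearly independent over $k$ as functions on
$\F_p^n$. Thus the functions $\lambda^{-\ell(a)}C^a$ on $\Gamma$ have linearly
independent reductions, which gives the equality. $\quad\blacksquare$

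\medskip
We identify the polynomials over $K$ of degree less than $p^n$ with the
elements of the ring $K[x]/(C_n)$. Let $V_d$ be the $K$-span of the $C^a$ with
$\ell(a)\le d$, and let $V_{-1}=0$. The relation $C_i^p=C_{i+1}-\theta C_i$
shows, by induction on $d$, that any product $C_{i_1}\cdots C_{i_d}$ with
indices below $n$ lies in $V_d$. It lies in $V_{d-1}$ if some index occurs at
least $p$ times.

Define a $K$-linear map $P_d:V_d\to K[t_1,\ldots,t_d]$ as follows. It is zero
on $V_{d-1}$, and on the $C^a$ with $\ell(a)=d$ it is given by
\begin{equation}\label{pol}
P_d(C_{i_1}\cdots C_{i_d})=\sum_{\pi}t_{\pi(1)}^{i_1}\cdots t_{\pi(d)}^{i_d},
\end{equation}
where $\pi$ runs through all permutations of $1,\ldots,d$. Formula (\ref{pol})
remains true if an index occurs at least $p$ times, since both sides are then
zero. The image of $C^a$ is a monomial symmetric polynomial multiplied by
$a_0!\cdots a_{n-1}!$, and this factor is not divisible by $p$. Therefore
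\begin{equation}\label{ker}
\ker P_d=V_{d-1}.
\end{equation}

We write the values of $P_{d+1}$ in the variables $t_0,\ldots,t_d$. For a
symmetric polynomial $r$ in $d$ variables, $r_l$ denotes its value at
$t_0,\ldots,t_d$ with $t_l$ left out. Let $R\in V_d$, $S\in V_{d+1}$,
$r=P_dR$, $s=P_{d+1}S$. Then $\partial_\theta R$ and $\partial_xS$ belong to
$V_d$, and
\begin{gather}
P_{d+1}(C_iR)=\sum_{l=0}^dt_l^i\,r_l\qquad(0\le i<n),\label{mult}\\
P_d(\partial_xS)=s|_{t_0=\theta},\qquad
P_d(\partial_\theta R)=\partial_\theta r_0+
\sum_{l=1}^d\frac{r_0-r_l|_{t_0=\theta}}{t_l-\theta}.\label{diff}
\end{gather}
Indeed, (\ref{mult}) is immediate from (\ref{pol}). By (\ref{Ci}), when $C_i$
is encoded by $t^i$, the derivative $\partial_xC_i$ equals the value of $t^i$
at $t=\theta$, while $\partial_\theta C_i$ is encoded by
$(t^i-\theta^i)/(t-\theta)$. Together with the Leibniz rule this gives
(\ref{diff}).

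\subsection{{\it Polynomial Parts}}

The polynomial part of a Laurent series $u$ in $1/x$ is denoted by $[u]$. For
a non-zero rational function $H\in K_\infty(x)$ put
$$
R_H=\left[C_n\,\frac{\partial_xH}H\right],\qquad
S_H=\left[C_n\,\frac{\partial_\theta H}H\right].
$$
Both expressions turn products into sums. If $H$ is a quotient of monic
polynomials, then both have degree less than $p^n$.

\begin{lem}\label{bound}
Let $F\in K_\infty[x]$ be monic, with all its roots in $J_{n-1}$. Then for
every $c\in\Gamma$
$$
|R_F(c)|\le|\theta|^n,\qquad |S_F(c)+c'R_F(c)|\le|\lambda|.
$$
\end{lem}

{\it Proof}. The coefficients of $R_F$ and $S_F$ depend continuously on those
of $F$. Separable polynomials are dense among the monic ones of a given
degree, and $J_{n-1}$ is an open subgroup of $\Omega$. So we may assume that
$F$ is separable. Let
$$
Q(x)=\frac{C_n(x)}x=\prod_{l<n}\left(C_l(x)^{p-1}+\theta\right).
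$$
Since $C_n$ is additive, $[C_n(x)/(x-\alpha)]=Q(x-\alpha)$. Summing over the
roots $\alpha$ of $F$, we get
$$
R_F=\sum_\alpha Q(x-\alpha),\qquad S_F=-\sum_\alpha\alpha'Q(x-\alpha).
$$
Each of the elements $z=c-\alpha$ lies in $J_{n-1}$. Hence
$|Q(z)|\le|\theta|^n$, which proves the first inequality. Moreover
$|C_n(z)|\le|\theta\lambda|$, and
$$
S_F(c)+c'R_F(c)=\sum_{z\ne0}C_n(z)\,\frac{z'}z .
$$
As $c\in K_\infty$, the right-hand side is a sum of terms
$\Tr_{L/K_\infty}(C_n(z)z'/z)$ with $L=K_\infty(z)$. It suffices to estimate
one such term.

The separable extension $L/K_\infty$ is totally ramified, because $k$ is
algebraically closed. Let $\varpi$ be a prime element of $L$, with the
Eisenstein polynomial $E(x)=x^e+\sum_{i<e}\varepsilon_ix^i$, and put
$\delta=(\partial_xE)(\varpi)$. Then $0<|\delta|\le1$. Differentiation of
$E(\varpi)=0$ gives $\delta\varpi'=-\sum\varepsilon_i'\varpi^i$. Since
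$|\varepsilon_i|\le|\varpi|$, we find from (\ref{der}) that
$|\delta\varpi'/\varpi|\le1/|\theta|$.

Write $z=\sum_{i<e}z_i\varpi^i$ with $z_i\in K_\infty$. The non-zero terms have
distinct absolute values, so that $|z_i\varpi^i|\le|z|$. Differentiating term
by term, we obtain $|\delta z'/z|\le1/|\theta|$. Thus
$$
|\delta\,C_n(z)z'/z|\le|\lambda|.
$$
The element $\delta$ generates the different of $L/K_\infty$, so that
$|\Tr_{L/K_\infty}y|\le1$ whenever $|\delta y|\le1$ (\cite{Ser}, Ch.~III,
\S6). Taking $y=\lambda^{-1}C_n(z)z'/z$ we get the required estimate.
$\quad\blacksquare$

\begin{lem}\label{closed}
Let $H$ be a quotient of monic polynomials over $K$. If $R_H\in V_d$, $d\ge0$,
then $\partial_\theta R_H-\partial_xS_H\in V_{d-1}$.
\end{lem}

{\it Proof}. The series $u=\partial_xH/H$ and $v=\partial_\theta H/H$ contain
only negative powers of $x$, and $\partial_\theta u=\partial_xv$. Both
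derivations commute with taking the polynomial part. By (\ref{Ci}),
$$
\partial_\theta R_H-\partial_xS_H=[u\,\partial_\theta C_n-\theta^nv]
=\sum_{i<n}\theta^{n-1-i}[C_iu].
$$
For $i<n$ we have $[C_iu]=[C_iR_H/C_n]$, since $C_nu-R_H$ has negative degree.
So it is enough to check that $[C_iC^a/C_n]\in V_{\ell(a)-1}$.

If $a_l<p-1$ for some $l\ge i$, then $C_iC^a$ has degree less than $p^n$, and
the polynomial part is zero. Otherwise
$$
\frac{C_iC^a}{C_n}=C_0^{a_0}\cdots C_{i-1}^{a_{i-1}}
\prod_{l=i}^{n-1}\left(1+\theta C_l^{1-p}\right)^{-1}.
$$
The last product is $1+O(x^{-p^i})$, and the polynomial in front of it has
degree less than $p^i$. That polynomial is therefore the polynomial part. It
belongs to $V_{\ell(a)-1}$. $\quad\blacksquare$

\subsection{{\it The Rigidity Theorem}}

\begin{teo}\label{rigid}
Let $F,G\in k[\lambda][x]$ be monic polynomials whose roots lie in $J_{n-1}$.
Suppose that $F\equiv G\pmod{\lambda^p}$, and put $H=F/G$. Then
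$$
\frac{\partial_xH}H=O\left(x^{-p^n-1}\right),\qquad
\frac{\partial_\theta H}H=O\left(x^{-p^n-1}\right).
$$
If in addition $2\deg F\le p^n$, then $H$ is a $p$-th power in
$k(\lambda,x)$.
\end{teo}

{\it Proof}. The first assertion means that $R=R_H$ and $S=S_H$ are both zero.
We have $H\in1+\lambda^px^{-1}k[\lambda][[1/x]]$ and $(\lambda^p)'=0$. By
(\ref{der}), the coefficients of $R$ and $S$ belong to
$\lambda^2k[\lambda]$. Since $R=R_F-R_G$ and $S=S_F-S_G$, the pair $R,S$
satisfies the inequalities of Lemma \ref{bound}.

Let $d\ge-1$ be the least integer such that $R\in V_d$ and $S\in V_{d+1}$. If
$d=-1$, then $R=0$, and $S$ is an element of $\lambda^2k[\lambda]$ with
$|S|\le|\lambda|$, so that $S=0$. Assume that $d\ge0$, and put $r=P_dR$,
$s=P_{d+1}S$. We will prove that $r=s=0$. By (\ref{ker}), this contradicts
the choice of $d$.

\medskip
{\it The estimate at infinity}. Let $T=k(t_0,\ldots,t_d)$. Extend the absolute
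value from $K$ to $T(\lambda)$ so that it is trivial on $T$. By Lemmas
\ref{digits} and \ref{bound},
\begin{equation}\label{rb}
|r|\le|\theta|^n|\lambda|^{-d}.
\end{equation}
Differentiating $C_n(c)=0$ and using (\ref{Ci}), we find that
$c'=-\sum_{i<n}\theta^{-i-1}C_i(c)$ for $c\in\Gamma$. Hence the element
$$
W=S-\sum_{i<n}\theta^{-i-1}C_iR\in V_{d+1}
$$
of $K[x]/(C_n)$ satisfies $|W(c)|\le|\lambda|$ on $\Gamma$. By Lemma
\ref{digits}, $|P_{d+1}W|\le|\lambda|^{-d}$. By (\ref{mult}),
$$
P_{d+1}W=s-\sum_{l=0}^dr_l\sum_{i<n}t_l^i\theta^{-i-1}.
$$
In view of (\ref{rb}), extending the inner sum over all $i\ge0$ changes this
expression by at most $|\theta|^{-1}|\lambda|^{-d}$. Thus the rational function
$$
h=s+\sum_{l=0}^d\frac{r_l}{t_l-\theta}
$$
satisfies $|h|\le|\lambda|^{-d}$. On the other hand, Lemma \ref{closed} and
(\ref{diff}) give the exact relation
\begin{equation}\label{rel}
\partial_\theta r_0+\sum_{l=1}^d\frac{r_0-r_l|_{t_0=\theta}}{t_l-\theta}
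=s|_{t_0=\theta}.
\end{equation}

\medskip
{\it Reduction to functions of $\theta$}. As $r$ and $s$ are divisible by
$\lambda$, we can write
$$
r=\sum_{j=1}^{p-1}\lambda^jr^{(j)},\qquad
s=\sum_{j=1}^{p-1}\lambda^js^{(j)},
$$
where $r^{(j)}$ and $s^{(j)}$ are polynomials over $k$ in $\theta$ and the
variables $t_l$. Correspondingly $h=\sum\lambda^jh^{(j)}$, with
$h^{(j)}\in T(\theta)$. The non-zero terms of this sum have distinct absolute
values, so that
\begin{equation}\label{hj}
\deg_\theta h^{(j)}\le-\frac{d+j}{p-1}.
\end{equation}

Fix $j$. The operations in (\ref{rel}) respect the decomposition according to
the powers $\lambda^j$. Hence (\ref{rel}) holds for the pair
$\lambda^jr^{(j)},\lambda^js^{(j)}$. Now
$\lambda^j=(-\lambda^p)^j\theta^{-j}$, and $\partial_\theta$ annihilates
$\lambda^p$. Therefore (\ref{rel}) also holds for the pair
$$
\tilde r=\theta^{-j}r^{(j)},\qquad \tilde s=\theta^{-j}s^{(j)}.
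$$
Put
$$
\eta=\frac{\theta^{-j}h^{(j)}}{(t_0-\theta)\cdots(t_d-\theta)}\in T(\theta).
$$
This function has poles of order at most 2 at $\theta=t_0,\ldots,t_d$, a pole
of order at most $j$ at $\theta=0$, and no other poles. By (\ref{hj}),
\begin{equation}\label{eta}
\deg_\theta\eta\le-1-\frac{p(d+j)}{p-1}.
\end{equation}

\medskip
{\it The residues}. Let $\Delta=(t_1-\theta)\cdots(t_d-\theta)$. Then
$$
\eta=\frac{\tilde r_0/\Delta}{(\theta-t_0)^2}-\frac1{(\theta-t_0)\Delta}
\left(\tilde s+\sum_{l=1}^d\frac{\tilde r_l}{t_l-\theta}\right).
$$
Since $\partial_\theta(1/\Delta)=\Delta^{-1}\sum_{l\ge1}(t_l-\theta)^{-1}$, the
residue of $\eta$ at $\theta=t_0$ is the value at that point of
$$
\frac1\Delta\left(\partial_\theta\tilde r_0+
\sum_{l=1}^d\frac{\tilde r_0-\tilde r_l}{t_l-\theta}-\tilde s\right).
$$
By (\ref{rel}) the expression in parentheses vanishes on the diagonal
$\theta=t_0$. So the residue is zero. As $\eta$ is symmetric in
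$t_0,\ldots,t_d$, the residues at all the $t_l$ are zero, and the expansion
into partial fractions has the form
$$
\eta=\sum_{l=0}^d\frac{b_l}{(\theta-t_l)^2}+\sum_{i=1}^je_i\theta^{-i},
\qquad b_l,e_i\in T.
$$
Here $b_0$ is the value of $\tilde r_0/\Delta$ at $\theta=t_0$.

\medskip
{\it The determinant}. For $m\ge j$ the coefficient of $\theta^{-m-1}$ in the
expansion of $\eta$ at infinity equals $m\sum_lb_lt_l^{m-1}$. By (\ref{eta})
it is zero if $m<p(d+j)/(p-1)$. The $\nu$-th positive integer prime to $p$ is
$$
m_\nu=\nu+\left\lfloor\frac{\nu-1}{p-1}\right\rfloor,\qquad\mbox{so that}
\qquad\nu\le m_\nu<\frac{p\nu}{p-1}.
$$
We thus obtain $d+1$ equations
$$
\sum_{l=0}^db_l\,t_l^{m_\nu-1}=0,\qquad \nu=j,\,j+1,\ldots,j+d.
$$
The determinant of this system is a signed sum of distinct monomials in the
independent variables $t_l$, and so it is non-zero. Hence $b_0=0$. This says
that $r^{(j)}(t_1,\ldots,t_d)$ becomes zero when $\theta$ is replaced by the
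new variable $t_0$, that is, $r^{(j)}=0$. Now $h^{(j)}=s^{(j)}$ is a polynomial
in $\theta$, and (\ref{hj}) forces it to be zero. Since $j$ was arbitrary,
$r=s=0$. The first assertion is proved.

\medskip
Both logarithmic derivatives of $H$ are rational functions of $x$ with the
denominator $FG$, of degree $2\deg F$. If $2\deg F\le p^n$, such a function
can be $O(x^{-p^n-1})$ only when it is zero. Then
$\partial H/\partial x=\partial H/\partial\lambda=0$, so that
$H\in k(\lambda^p,x^p)$. As $k$ is perfect, $H$ is a $p$-th power.
$\quad\blacksquare$

\section{ARITHMETIC APPLICATIONS}

Let $\sigma$ be the automorphism of $K_\infty$ which raises the coefficients
of a series in $1/\lambda$ to the power $p$. Extend it to $\Omega$. The
extension is an isometry, fixes $\lambda$, and commutes with $C$. In
particular it preserves every $J_n$. We write $F^\sigma$ for the result of
applying $\sigma$ to the coefficients of a polynomial $F$.

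The following theorem is the principal result of the paper.

\begin{teo}\label{main}
Let $\alpha$ be integral over $k[\theta]$, of degree $D$ over $k(\theta)$, and
let $p^n\ge4D$. If all the conjugates of $\alpha$ over $k(\theta)$ lie in
$J_n$, then $\alpha$ is a torsion point.
\end{teo}

{\it Proof}. Suppose the contrary, and choose a counterexample $(\alpha,n)$
with the least possible $D$. Note that $n\ge1$. Put $\alpha_1=C(\alpha)$ and
$L=k(\theta,\alpha_1)$.

We first show that $\alpha\in L$. The separable polynomial $C(x)-\alpha_1$ has
the set of roots $\alpha+\F_p\lambda$, and its Galois group over $L$ acts on
this set by affine transformations of $\F_p$. If the action were transitive,
$\alpha_1$ would have degree $D/p$, and $(\alpha_1,n-1)$ would be a smaller
counterexample. So the group contains no non-trivial translation, and its
order is prime to $p$. Averaging over the group gives a fixed point, that is,
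a root $\beta\in L$. This $\beta$ is integral and is not a torsion point. Its
conjugates lie in $J_n$, because $C$ maps them to conjugates of $\alpha_1$. By
minimality, the degree of $\beta$ is at least $D$. Hence
$L=k(\theta,\alpha)$.

Let $F,F_1\in k[\theta][x]$ be the minimal polynomials of $\alpha$ and
$\alpha_1$. By what we have just shown, $C$ is injective on the set of roots
of $F$, and $F_1$ is the characteristic polynomial of multiplication by $C(x)$
on $k[\theta][x]/(F)$. Since $C(x)\equiv x^p\pmod\theta$, the roots of $F_1$
modulo $\theta$ are the $p$-th powers of the roots of $F$ modulo $\theta$,
counted with multiplicities. Therefore
$$
F_1=F^\sigma+\theta U,\qquad U\in k[\theta][x].
$$

Consider the rational function
$$
H(x)=\frac{F_1(x+\lambda)\,F^\sigma(x)}{F_1(x)\,F^\sigma(x+\lambda)}.
$$
Its numerator and denominator are monic, of degree $2D$, and their roots lie
in $J_{n-1}$. Their difference is
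$$
\theta\left(U(x+\lambda)F^\sigma(x)-U(x)F^\sigma(x+\lambda)\right),
$$
which is divisible by $\theta\lambda=-\lambda^p$. By Theorem \ref{rigid}, $H$
is a $p$-th power in $K(x)$.

The polynomial $F^\sigma$ is irreducible over $k(\theta)$, and $K/k(\theta)$ is
separable. So $F^\sigma$ has no repeated factors in $K[x]$. It is prime to
$F^\sigma(x+\lambda)$, for otherwise $F$ would have two roots differing by
$\lambda$, and these would have the same image under $C$. As $H$ is a $p$-th
power, $F^\sigma$ must have a root $z$ in common with $F_1(x)$ or with
$F_1(x+\lambda)$.

The element $C(z)=C(z+\lambda)$ is then both a root of $F_1^\sigma$ and the
image under $C$ of a root of $F_1$. Since $F_1$ is irreducible, it divides
$F_1^\sigma\circ C$. Applying powers of $\sigma$, we see that $C$ maps the
roots of $F_1^{\sigma^i}$ to roots of $F_1^{\sigma^{i+1}}$ for every $i$. But
the coefficients of $F_1$ are defined over a finite subfield of $k$, so there
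are only finitely many polynomials $F_1^{\sigma^i}$. Thus the orbit of
$\alpha_1$ is finite, and $\alpha$ is a torsion point. This contradiction
completes the proof. $\quad\blacksquare$

\begin{cor}\label{SZ}
Let $\alpha$ be integral over $\F_p[\theta]$ and not a torsion point. Let $D$
be its degree over $\F_p(\theta)$, or over $k(\theta)$. Then
$$
\gamma(\alpha)>\frac1{4p(p-1)D}.
$$
\end{cor}

{\it Proof}. The degree over $k(\theta)$ does not exceed the degree over
$\F_p(\theta)$, so we may take the former. Let $n$ be the least integer with
$p^n\ge4D$. Then $p^n<4pD$. By Theorem \ref{main} some conjugate of $\alpha$
lies outside $J_n$, and it remains to use (\ref{Jn}). $\quad\blacksquare$

\medskip
For no $p$ and no $n\ge2$ can $J_n$ be replaced by $J_{n-1}$ in Theorem
\ref{main}. Indeed, take $\omega\in\F_{p^2}\setminus\F_p$ and let
$\beta^{p-1}=-\theta-\omega$. Then $|\beta|=|\lambda|$, and
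$$
C(\beta)=-\omega\beta,\qquad
C_2(\beta)=-\omega\beta\left((1-\omega^{p-1})\theta-\omega^p\right).
$$
So $\beta\in J_1\setminus J_2$. A solution $\alpha$ of $C_{n-2}(\alpha)=\beta$
is an integer whose degree over $k(\theta)$ satisfies
$$
D\le(p-1)p^{n-2}\le p^n/4,
$$
and all its conjugates lie in $J_{n-1}\setminus J_n$. In particular $\alpha$
is not a torsion point. Here $\gamma(\alpha)=p^{1-n}/(p-1)\le1/(pD)$, and the
degree over $\F_p(\theta)$ is at most $2D$. Letting $n\to\infty$, we see that
the order in $D$ in Corollary \ref{SZ} is best possible.

\medskip
The result extends to polynomials which are not in the Carlitz normal form.
For a polynomial $f$ of degree $p$ and an absolute value $|\cdot|_v$, let
$$
g_{f,v}(z)=\lim_{i\to\infty}p^{-i}\log_p^+|f^{\circ i}(z)|_v .
$$

\begin{cor}
Let $E$ be a global field of characteristic $p$, and let
$f(x)=ax^p+bx+c\in E[x]$, $a\ne0$. There exists $\kappa>0$ with the following
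property. If $\alpha\in\overline E$ has an infinite $f$-orbit, then
$$
g_{f,v}(\alpha)\ge\frac\kappa{[E(\alpha):E]}
$$
for some extension $|\cdot|_v$ to $\overline E$ of a normalized absolute value
of $E$.
\end{cor}

{\it Proof}. Choose $u,w\in\overline E$ with $au^{p-1}=1$ and $f(w)=w$. The
substitution $x\mapsto ux+w$ conjugates $f$ to $x^p+bx$ and preserves the local
heights. After a fixed finite extension of $E$, which affects only $\kappa$,
we may therefore assume that $f(x)=x^p+bx$. Put $D=[E(\alpha):E]$.

If $\alpha$ is not integral over $\F_p[b]$, it has a pole at a place $v$ with
$|b|_v\le1$. There $g_{f,v}(\alpha)=\log_p|\alpha|_v\ge1/D$, since the
ramification index is at most $D$.

If $\alpha$ is integral over $\F_p[b]$, then $b\notin k$, for otherwise the
orbit of $\alpha$ would lie in a finite field. Put $\theta=b$ and apply
Corollary \ref{SZ}. The degree of $\alpha$ over $\F_p(\theta)$ is at most
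$[E:\F_p(\theta)]D$. The absolute value so obtained lies over one of the
finitely many poles of $b$ in $E$, so that renormalizing it changes the bound
only by a constant factor. $\quad\blacksquare$

\medskip
The assumption $q=p$ is essential for (\ref{ker}). For general $q$ the
exponents $a_i$ range up to $q-1$, and the map (\ref{pol}) annihilates every
monomial with an exponent $a_i\ge p$. We do not know whether
$\gamma(\alpha)\ge c/D$ holds in that case.

\end{document}
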